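\documentclass[aps,twocolumn,prl,tightenlines,floatfix]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Spin Carriers in Paired Fermi Gases: A Causality Bound
for the Interpretation of Spin Diffusion Experiments}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We ask how many spin carriers a Fermi gas with a small spin
susceptibility $\chi_s$ can have. For lattice fermions at any coupling,
we prove that a narrow spin Drude peak has weight at most $v^2\chi_s$,
where $v$ is the light-cone velocity. The coefficient is optimal, and
the corrections from the peak width and the spin correlation length are
explicit. As a result, the susceptibility inferred from spin diffusion
with a constant carrier number cannot fall below $n/mv^2$ at weak
dissipation, however deep the pseudogap. This makes a general theorem of
an effect found earlier in a $t$-matrix model. It also proves a bound
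$D_s\lesssim v^2\tau_s$ for Hamiltonian dynamics without assuming
hydrodynamics. In the continuum we obtain a similar floor for arbitrary
bounded static pair fields; for the full zero-range gas our result is
conditional.
\end{abstract}

\maketitle

Spin diffusivities $D_s$ of order $\hbar/m$ have now been measured in
unitary Fermi gases both in harmonic traps \cite{Sommer} and in uniform
boxes \cite{Zhang}. Because a singlet pair carries mass but no spin, such
experiments bear on whether the normal state is a Fermi liquid (FL) or
has a pairing pseudogap. The evidence on this point remains mixed.
Photoemission shows a pseudogap \cite{Li}, Monte Carlo calculations find
a moderate suppression of the spin susceptibility $\chi_s$ above $T_c$
\cite{QMC}, and Luttinger-Ward theory finds no downturn \cite{Enss}.
Neither was a downturn seen in the susceptibility which Sommer et al.\
\cite{Sommer} deduced from transport.

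Wulin, Guo, Chien and Levin \cite{Wulin} proposed that this last result
reflects the analysis. They wrote the dc spin conductivity as
$\sigma_s=(n/m)_{\rm eff}\tau_s$, with $\tau_s$ a relaxation time. If the
effective carrier number $(n/m)_{\rm eff}$ is replaced by $n/m$, the
Einstein relation $\chi_s=\sigma_s/D_s$ becomes
\begin{equation}
\chi_s^{FL}=\frac{n}{m}\,\frac{\tau_s}{D_s}
=\frac{n/m}{(n/m)_{\rm eff}}\,\chi_s .
\label{eq:FL}
\end{equation}
In a $t$-matrix theory, with lifetimes taken from experiment, they found
that $\chi_s^{FL}$ looks FL-like although $\chi_s$ is suppressed. Our aim
here is to prove that this must happen, starting from the Hamiltonian and
using neither a self energy nor quasiparticles.

The central point is that a long-lived spin current builds up a spin
density wave, and thermodynamics limits the size of that wave. This
constrains the current at nonzero wave vector $q$. Causality then
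prevents the response at time $t$ from varying on scales of $q$ finer
than $1/vt$, so the constraint extends to $q=0$.

The closest earlier work is that of Hartman, Hartnoll and Mahajan
\cite{HHM}. They argued that $D\lesssim v^2\tau$, fixed the coefficient
within single-relaxation-time hydrodynamics, and compared the bound with
Ref.~\onlinecite{Sommer}. Rigorous versions are known for dissipative
dynamics \cite{Han}, for analytic hydrodynamic dispersion relations
\cite{Heller}, and for classes of hydrodynamic models \cite{Serantes}.
For Hamiltonian systems it is known that Euler-scale velocities lie
inside the light cone \cite{Doyon}, which corresponds to a Drude peak of
exactly zero width. We treat closed systems at finite times, with peaks
of any shape. To our knowledge this case has not been settled before.

We consider spin-$1/2$ fermions on $\mathbb{Z}^d$, with $\hbar$, $k_B$
and the lattice spacing set to one. The Hamiltonian is translation
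invariant, of finite range, and a sum of spin-rotation invariant terms.
The main example is the attractive Hubbard model at any $U$, including
the resonant value. Brackets denote an infinite-volume equilibrium (KMS)
state at $T=1/\beta$ with the same symmetries, normal or superfluid. For
local operators $A_x,B_y$ of even fermion parity and unit norm, the
Lieb-Robinson bound \cite{LR} reads
\begin{equation}
\|[A_x(t),B_y]\|\le C_0\,e^{-a(|x-y|-v|t|)} .
\label{eq:LR}
\end{equation}
Here $|x|=\max_i|x_i|$ and $0<a\le1$. The constants do not depend on $T$,
or on on-site terms such as $U$, which can be removed in the interaction
picture. Below, $C$ denotes constants depending only on $C_0$ and $d$,
and $\lambda=1/a+v\beta$.

Let $s_x=n_{x\uparrow}-n_{x\downarrow}$, and let $K(x,t)$ be the part,
even in $t$, of the Kubo function
$\int_0^\beta\langle s_x(t-i\tau)s_0\rangle d\tau$. It has the
representation
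\begin{equation}
K(x,t)=\int\cos(k\cdot x)\cos(\omega t)\,d\mu(k,\omega),\quad \mu\ge0 .
\label{eq:K}
\end{equation}
The time derivative of the Kubo function is
$-i\langle[s_x(t),s_0]\rangle$. Thus $\partial_tK$ obeys
Eq.~(\ref{eq:LR}), and spin conservation gives $\sum_x\partial_tK=0$. The
spin current at time $t$ after a unit impulse along the first axis is
\cite{KM}
\begin{equation}
\frac12\sum_x x_1^2\,\partial_t^2K(x,t)=\int\cos(\omega t)\,d\Sigma(\omega),
\label{eq:Sigma}
\end{equation}
where $d\Sigma={\rm Re}\,\sigma_s(\omega)\,d\omega/\pi$ includes any
delta function at $\omega=0$. The measure $\Sigma$ is positive, since the
left side is the $q\to0$ limit of the positive-definite functions
$-q^{-2}\sum_x\cos(qx_1)\partial_t^2K$. Its total weight is the $f$-sum,
which we call $n/m$ on the lattice as well. We define the carrier number
as the weight in a window containing the transport peak,
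\begin{equation}
\Big(\frac nm\Big)_{\rm eff}=W(\Omega)\equiv\Sigma([-\Omega,\Omega]).
\end{equation}
For a Lorentzian peak well inside the window, $\tau_s=\sigma_s/W$ is the
usual relaxation time. In every case $D_s/\tau_s=W/\chi_s$.

The susceptibility is
$\chi_s=\liminf\beta\langle M_\Lambda^2\rangle/|\Lambda|$, where
$M_\Lambda=\sum_{x\in\Lambda}s_x$ and $\Lambda$ runs over large cubes. We
take $0<\chi_s<\infty$. Suppose for now that $K(x,0)$ is absolutely
summable. Its sum is then $\chi_s$, because
$\beta\langle M_\Lambda^2\rangle$ differs from its Kubo counterpart by at
most the surface term
$\beta^2\langle[M_\Lambda,[H,M_\Lambda]]\rangle/12$. Also
$\sum_x\cos(qx_1)K(x,t)=\int\cos(\omega t)\,d\mu_q(\omega)$ with
$\mu_q\ge0$. We need only the slow part of the susceptibility,
\begin{equation}
\chi(q)=\int\psi(\omega)\,d\mu_q(\omega),\qquad
\psi(\omega)=e^{-\beta^2\omega^2},
\end{equation}
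for which $\chi(0)=\chi_s$. Let $\xi$ be a length such that
\begin{equation}
\chi(q)\le\chi_s(1+q^2\xi^2)\quad\text{for all real }q .
\label{eq:xi}
\end{equation}
A finite $\xi$ exists whenever $|K(x,0)|$ has a finite second moment. The
factor $\psi$ removes the large contribution of virtual pair breaking,
and we show below that $\xi=0$ in theories of the BCS type.

Our results are stated in terms of the mean square spread of spin,
\begin{equation}
X(t)=\int\psi(\omega)\,\frac{2(1-\cos\omega t)}{\omega^2}\,d\Sigma(\omega),
\label{eq:X}
\end{equation}
which grows as $2\sigma_st$ in a diffusive gas. The main result is that
\emph{under Eq.~(\ref{eq:xi}), for every $t>0$,}
\begin{align}
X(t)&\le\chi_s\,[\,vt+\ell(t)\,]^2, \label{eq:main}\\
\ell(t)&=2\xi+1+2\lambda\ln\Big[2+\frac{C(vt+\lambda)^{d+3}}{v\chi_s}\Big].
\nonumber
\end{align}
\emph{With $\ell=\ell(1/\Omega)$, the carrier number obeys}
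\begin{align}
W(\Omega)&\le v^2\chi_s\,e^{4(\Omega\ell/v)^{2/3}}
&&(\Omega\ell\le v), \label{eq:weak}\\
W(\Omega)&\le3(v+\Omega\ell)^2\chi_s &&(\Omega\le T).
\label{eq:strong}
\end{align}
These cover weak and strong dissipation, respectively. \emph{If nothing
is assumed about static correlations, one still has}
\begin{equation}
W(T)\le C\,T^2\ell_T^{2d+2}\chi_s,\quad
\ell_T=\lambda\ln\Big(2+\lambda+\frac1{T\chi_s}\Big).
\label{eq:general}
\end{equation}

To prove Eq.~(\ref{eq:main}) we fix $t$ and introduce a Gaussian time
$\theta$ of mean zero and variance $2\beta^2$, so that
$\overline{\cos\omega\theta}=\psi(\omega)$. Set
\begin{equation}
\kappa(x)=\overline{K(x,t+\theta)-K(x,\theta)} .
\end{equation}
Conservation gives $\sum_x\kappa=0$, and integrating
Eq.~(\ref{eq:Sigma}) twice gives $\sum_xx_1^2\kappa=X(t)$. Therefore
\begin{align}
g(q)&\equiv\sum_x\kappa(x)(1-\cos qx_1)\nonumber\\
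&=\int\psi(\omega)(1-\cos\omega t)\,d\mu_q(\omega)
\end{align}
satisfies $0\le g\le2\chi(q)$ and $g''(0)=X(t)$. For $R>0$ we put
$\epsilon=\sum_{|x|>R}x_1^2|\kappa(x)|$ and
\begin{equation}
G(q)=\sum_{|x|\le R}\kappa(x)(1-\cos qx_1)+\frac{\epsilon q^2}{2}.
\end{equation}
The omitted terms are at most $\epsilon q^2/2$ in modulus, so
$g\le G\le g+\epsilon q^2$. Hence $G''(0)\ge X(t)$, and
\begin{equation}
u(q)=1-\frac{G(q)}{\chi_s(1+b^2q^2)},\qquad
b^2=\xi^2+\frac{\epsilon}{2\chi_s},
\end{equation}
lies in $[-1,1]$ for real $q$.

The next step is a weighted form of Bernstein's inequality. It is
classical \cite{Levin}, and we include the short proof. Let
\begin{equation}
\Theta(q)=e^{iRq}\,\frac{1+ibq}{1-ibq}.
\end{equation}
On the real axis $\Theta=e^{i\varphi}$, with $\varphi=Rq+2\arctan bq$.
The product $\Theta u=\Theta-e^{iRq}G/[\chi_s(1-ibq)^2]$ is analytic and
bounded for ${\rm Im}\,q\ge0$, because $G$ contains only $|x_1|\le R$.
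(If $b=0$ then $\epsilon=0$, so the $q^2$ term causes no trouble.) By the
maximum principle $|\Theta u|\le1$ there.

Now take a constant $\zeta$ with $|\zeta|>1$, and for real $q$ put
$\eta=\zeta e^{-i\varphi}$ and $z=u-\eta$. The ratio
\begin{equation}
\frac{z^*}{z}=\frac{\Theta u-\zeta^*\Theta^2}{\Theta u-\zeta}
\end{equation}
has unit modulus on the axis. Its right side is analytic and bounded in
the upper half plane, and so has modulus at most one there. By the
Cauchy-Riemann equations its phase cannot decrease along the axis. This
means that
\begin{equation}
{\rm Im}(z'z^*)=u'\,{\rm Im}\,\eta
+\varphi'\big(u\,{\rm Re}\,\eta-|\eta|^2\big)\le0 .
\end{equation}
We let $|\zeta|\to1$ and maximize over its phase, obtaining
$u'^2\le\varphi'^2(1-u^2)$. Near the origin $u=1-cq^2/2+O(q^4)$ with
$c=G''(0)/\chi_s$, so that $c\le\varphi'(0)^2=(R+2b)^2$. We conclude that
\begin{equation}
\sqrt{X(t)}\le\sqrt{\chi_s}\,(R+2\xi)+\sqrt{2\epsilon}\,.
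\label{eq:core}
\end{equation}

Causality enters only through $\epsilon$. Since $|\partial_tK|\le2$, we
may replace $a$ in Eq.~(\ref{eq:LR}) by the smaller number $1/\lambda$.
Using $\overline{e^{v|\theta|/\lambda}}\le2e$ we find
$|\kappa(x)|\le Ct\,e^{-(|x|-vt)/\lambda}$. For $R=vt+\lambda y$ with
$y\ge1$, a sum over shells then gives
\begin{equation}
\epsilon\le Ct\lambda(vt+\lambda)^{d+1}e^{-y/2}.
\label{eq:tail}
\end{equation}
We choose $y$ to be twice the logarithm in $\ell(t)$. Since
$t\lambda\le(vt+\lambda)^2/v$, this makes $2\epsilon\le\chi_s$, and
Eq.~(\ref{eq:core}) becomes Eq.~(\ref{eq:main}).

For $\Omega t\le1$, Eq.~(\ref{eq:X}) implies
\begin{equation}
X(t)\ge t^2e^{-\beta^2\Omega^2}\big(1-\Omega^2t^2/12\big)\,W(\Omega).
\label{eq:lower}
\end{equation}
The choice $t=1/\Omega$ gives Eq.~(\ref{eq:strong}). If
$\delta^3\equiv\Omega\ell/v\le1$ we choose $t=\delta/\Omega$ instead.
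Then $\ell(t)/vt\le\delta^2$ and $\beta\Omega\le\delta^3$, so
\[
\frac{W}{v^2\chi_s}\le\frac{(1+\delta^2)^2e^{\delta^6}}{1-\delta^2/12}
\le e^{4\delta^2},
\]
which is Eq.~(\ref{eq:weak}).

For Eq.~(\ref{eq:general}) spin-rotation symmetry takes the place of
Eq.~(\ref{eq:xi}). We bound the fluctuations of $M_\Lambda$ from below by
local spin flips, in the spirit of classical lower bounds on the
compressibility \cite{Ginibre}, using the familiar Gaussian filter
\cite{HK}. Let $\gamma(t)$ be the normalized Gaussian of variance
$\beta^2$, let $S_x^+=c^\dagger_{x\uparrow}c_{x\downarrow}$, and define
\[
A_x=\int\gamma(t)S_x^+(t)\,dt,\quad
B_x=\int\gamma(t-i\beta)S_x^+(t)\,dt .
\]
Since $|\gamma(t-i\beta)|=\sqrt e\,\gamma(t)$, we have $\|A_x\|\le1$ and
$\|B_x\|\le\sqrt e$. By symmetry
$\langle A_xA_x^\dagger\rangle=\langle A_x^\dagger A_x\rangle\equiv w$.
The KMS condition reads $\langle A_xY\rangle=\langle YB_x\rangle$ for
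every $Y$. Hence $\langle A_x^\dagger B_x\rangle=w$, and
$Q_x=A_xA_x^\dagger-A_x^\dagger B_x$ obeys
\begin{equation}
\langle Q_xY\rangle=\langle A_x^\dagger[Y,B_x]\rangle .
\label{eq:Q}
\end{equation}

Taking $Y=M_\Lambda$, and using $\sum_y[s_y,B_x]=2B_x$ together with
Eq.~(\ref{eq:LR}), we obtain
$\sum_{x\in\Lambda}\langle Q_xM_\Lambda\rangle=2w|\Lambda|+o(|\Lambda|)$.
Taking $Y=Q_y^\dagger$, and averaging Eq.~(\ref{eq:LR}) as before, we
obtain $|\langle Q_xQ_y^\dagger\rangle|\le Ce^{-|x-y|/\lambda}$. The sum
of these terms over $|x-y|>r$ is below $T\chi_s$ for a suitable
$r=C\ell_T$. Each remaining term is at most
$\langle Q_xQ_x^\dagger\rangle\le(1+\sqrt e)^2w\le8w$. The Schwarz
inequality for $\sum_xQ_x$ and $M_\Lambda$ now gives
\begin{equation}
4w^2\le T\chi_s\big[8(2r+1)^dw+T\chi_s\big],
\end{equation}
and so $w\le C\ell_T^d\,T\chi_s$.

The filtered operator $\tilde s=\int\gamma(t)s_0(t)dt$ has
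$\langle\tilde s^2\rangle=2w$ by symmetry. Its squared Kubo norm is
$\int\psi\,d\mu$, which cannot exceed $\beta\langle\tilde s^2\rangle$.
Equation~(\ref{eq:K}) therefore gives $|\kappa(x)|\le4\beta w$ for all
$x$. At $t=\beta$, Eq.~(\ref{eq:tail}) gives $\epsilon\le\chi_s$ for a
suitable $R=C\ell_T$. Thus
\[
X(\beta)\le4\beta wR^2(2R+1)^d+\epsilon\le C\ell_T^{2d+2}\chi_s ,
\]
and Eq.~(\ref{eq:lower}) with $\Omega=T$ completes the proof.

We can now return to the analysis of spin diffusion. Equations
(\ref{eq:FL}) and (\ref{eq:weak}) give
\begin{equation}
\chi_s^{FL}\ge\frac{n}{mv^2}\,e^{-4(\Omega\ell/v)^{2/3}} .
\label{eq:floor}
\end{equation}
The true susceptibility survives only inside the logarithm in $\ell$. For
a narrow peak the inferred susceptibility has a floor set by the $f$-sum
and a temperature-independent velocity, and $D_s\le v^2\tau_s$ to leading
order. For peaks as broad as $T$, suppose that $\chi_s\sim e^{-\Delta/T}$.
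Then $\ell_T$ grows only as a power of $1/T$, so by
Eq.~(\ref{eq:general}) the carrier number is at least as strongly
activated as $\chi_s$. The ratio $\chi_s^{FL}/(n/m)$ can fall no faster
than a power of $T$, and so cannot display the activation energy.

A version of the diffusion bound needs no identifiable peak. If
$t_{1/2}$ is the first time at which the running diffusivity
$X(t)/2t\chi_s$ reaches $D_s/2$, then Eq.~(\ref{eq:main}) gives
\begin{equation}
D_s\le v^2t_{1/2}\Big[1+\frac{\ell(t_{1/2})}{vt_{1/2}}\Big]^2 .
\end{equation}

The weak-dissipation theory of Ref.~\onlinecite{Wulin} belongs to a class
that can be treated directly in the continuum. Let the fermions have the
Bogoliubov Hamiltonian $h$, with diagonal elements
$\pm(p^2/2m-\mu_F)$ and a static pair field $|\Delta(x)|\le\Delta_0$. The
field may be drawn from any homogeneous, isotropic ensemble. With $f$ the
Fermi function, $\nu=-f'$ and $\omega=E'-E$,
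\begin{align}
\psi(\omega)\frac{f(E)-f(E')}{\omega}
&=\psi(\omega)\frac{\sinh(\beta\omega/2)}{\beta\omega/2}
\sqrt{\nu(E)\nu(E')}\nonumber\\
&\le\tfrac12[\nu(E)+\nu(E')].
\end{align}
We insert this in the exact-eigenstate Kubo formula for a normal one-body
operator $O$ and use completeness. The $\psi$-weighted response is then
at most ${\rm tr}[O^\dagger O\,\nu(h)]$, where tr is the averaged trace
per unit volume. For $O=e^{iqx_1}$ this equals
${\rm tr}\,\nu(h)=\chi_s$. Hence $\xi=0$, and the same argument applies
on a lattice.

For the spin current $O^\dagger O=p_1^2/m^2$. The triangle inequality
bounds the $\nu$-weighted mean of $p^2/2m$ by
$\mu_F+\Delta_0+E_{\rm rms}$, where $E_{\rm rms}^2$ is the $\nu$-weighted
mean of $h^2$. In three dimensions we find
\begin{equation}
\chi_s^{FL}\ge e^{-\beta^2\Omega^2}\,
\frac{3n}{2(\mu_F+\Delta_0+E_{\rm rms})}.
\end{equation}
This includes all vertex corrections from the static field. When the
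three energies are of order $E_F$, as they are at unitarity, the floor is
comparable to the Pauli value $3n/2E_F$.

The coefficient of $v^2\chi_s$ in Eq.~(\ref{eq:weak}) cannot be lowered.
In a free half-filled chain with hopping $J$ one has $\xi=0$, and
Eq.~(\ref{eq:LR}) holds for every $v>2J$. All of the weight lies at
$\omega=0$, and $W/\chi_s\to(2J)^2$ as $T\to0$.

Our results have three limitations. First, the velocity guaranteed by
Eq.~(\ref{eq:LR}) is a lattice velocity. It is generally well above
$v_F$, and it diverges in the continuum limit. Equation~(\ref{eq:core})
makes no use of the lattice, and holds for the zero-range gas provided
$|\kappa|$ has a finite second moment. If at $R=vt$ the tail satisfies
$\epsilon\le\alpha X(t)$ with $\alpha<1/2$, it gives
$X(t)\le\chi_s(vt+2\xi)^2/(1-\sqrt{2\alpha})^2$. We expect such a tail
estimate at unitarity with $v$ of order $v_F$, but we have not proved it.

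Second, like Refs.~\onlinecite{Wulin} and \onlinecite{HHM}, we take
$\tau_s$ to be a current relaxation time. If it were instead defined as
$m\sigma_s/n$ from a true dc conductivity, the inferred susceptibility
would be exact. Sommer et al.\ obtained it from the decay of the spin
dipole in a trap. In the diffusive description of that decay
\cite{BruunPethick},
$\partial_ts=\nabla\cdot[\sigma_s\nabla(s/\chi_s)]$, a common constant
factor in $\sigma_s$ and $\chi_s$ cancels. The decay alone therefore does
not fix the scale of $\chi_s$ either.

Third, we do not decide whether the unitary gas has a pseudogap. A spin
gap has recently been proved for the strongly attractive Hubbard model
\cite{Grover}, but at couplings well beyond resonance. An informative
experiment would follow the spin current after an impulse, as in
Eq.~(\ref{eq:Sigma}). This measures $W$ and $\tau_s$ separately.

The proof of Eq.~(\ref{eq:main}) used only conservation, positivity and
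locality. It applies equally to mass or charge transport, with connected
correlations and the compressibility in place of $\chi_s$, and so also
constrains lattice models of bad metals. Pairing need not reduce the
compressibility, so the bound forces a loss of spin carriers without
forcing a loss of mass carriers.

To summarize, causality limits the number of spin carriers in an
interacting lattice gas to $v^2\chi_s$ at weak dissipation, with an
optimal coefficient and explicit corrections. A constant carrier number
is thus incompatible with a sufficiently deep spin pseudogap. An analysis
that assumes one returns a susceptibility bounded below by
Eq.~(\ref{eq:floor}), whatever the nature of the normal state.

\end{document}
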